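\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\em Proof:}\ }
\newcommand{\epf}{\hspace*{\fill}\rule{1ex}{1.4ex}\par\medskip}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\tpi}{\tilde{\pi}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}

\title{The Bosser--Pellarin Conjecture and Wronskians of Lambert Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We prove the conjecture of Bosser and Pellarin that a nonzero Drinfeld
quasi-modular form of weight $w$ and depth $l\geq 1$ vanishes at infinity to order
at most $c(q)\,l(w-l)$. For $q\geq 3$ we obtain the best possible constant
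$c(q)=1$ and determine the cases of equality; for $q=2$ we obtain $c(2)=2$.
The proof rests on a two-parameter family of Wronskians. We also find extremal
forms in infinitely many depths for $q\geq 3$, and a multiplicity estimate of
optimal order in mixed weight.
\end{abstract}

\section{Introduction}

\noindent Only a limited amount of cancellation can take place in the ring
generated by Ramanujan's series $E_2$, $E_4$ and $E_6$. A nonzero element of weight
$w$ and depth $l$ vanishes at the cusp to order at most $(l+1)w/12$ (cf. \cite{P3}),
and a nonzero polynomial of degree $L$ in the three series vanishes to order
$O(L^3)$. The second statement is a case of the multiplicity estimate behind
Nesterenko's proof that $\pi$ and $e^\pi$ are algebraically independent \cite{N}.

Over $\Fq(\theta)$ the place of Ramanujan's series is taken by three functions
$E$, $g$ and $h$ studied by Gekeler \cite{G}. They have expansions in a parameter
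$u$ at infinity, and they generate the ring of Drinfeld quasi-modular forms
\cite{BP1}. Write $\nu(f)$ for the order of $f$ in $u$. Bosser and Pellarin
\cite{BP2} conjectured that there is a constant $c(q)$ such that
\begin{equation}\label{conj}
\nu(f)\leq c(q)\,l\,(w-l)
\end{equation}
for every nonzero quasi-modular form $f$ of weight $w$ and depth $l\geq 1$.

The classical proofs do not carry over, because in characteristic $p$ infinitely
many irreducible forms divide their own derivatives. Several partial results are
known. Depths $l\leq q^2$ were treated in \cite{BP2} by means of explicit families
of forms. Pellarin \cite{P1} introduced a deformation of $E$ and used an auxiliary
construction to prove (\ref{conj}) when $w$ exceeds a constant multiple of
$l^{5/2}$. This method was refined in \cite{BP3}, where the resulting bound still
differs from (\ref{conj}) by an unbounded factor. To our knowledge the conjecture
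has remained open.

Our approach is borrowed from Milas's work on Ramanujan's modulus 5 identity
\cite{M}. He forms the Wronskian of a family of series which satisfy a linear
equation with Eisenstein series as coefficients. Abel's formula identifies the
Wronskian with a power of $\eta$, and a Vandermonde determinant gives its first
coefficient. We do the same with the Frobenius map in place of the derivative,
starting from Pellarin's deformation. The Vandermonde determinant now gives the
exact order of vanishing of the Wronskian. Abel's formula says that the Wronskian is
a power of the discriminant, up to a factor which is a $Q$-th power for a large
power $Q$ of $q$. From this we deduce that it is irreducible.

Here are the results. For $i,j\geq 0$ consider the Lambert series
$$E_{i,j}(z)=\sum_{a\in\Fq[\theta]\ {\rm monic}}a^{q^j}u(az)^{q^i},$$
and for $k\geq 0$, $n\geq 1$ let
\begin{equation}\label{wr}
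W_{k,n}=\begin{vmatrix}
E_{k,0}&E_{k,1}&\cdots&E_{k,n-1}\\
E_{k+1,0}&E_{k+1,1}&\cdots&E_{k+1,n-1}\\
\vdots&\vdots&&\vdots\\
E_{k+n-1,0}&E_{k+n-1,1}&\cdots&E_{k+n-1,n-1}
\end{vmatrix}.
\end{equation}
In Sections \ref{sdiff}--\ref{sirr} we show that $W_{k,n}$ is an irreducible
quasi-modular form of depth $(q^n-1)/(q-1)$ and of order
$q^k(q^{2n}-1)/(q^2-1)$. In Section \ref{sgen} we show that, up to scalars, every
other irreducible form of positive depth satisfies
$$\nu(f)<\frac{2}{q-1}\,l\,(w-l).$$
It follows that {\em (\ref{conj}) holds with $c(q)=1$ for $q\geq 3$, and with
$c(2)=2$} (Theorem \ref{main}). The constant $1$ cannot be lowered. We do not know
the best constant for $q=2$. In Section \ref{smix} we prove the analogue of the
bound $O(L^3)$ for all $q$.

\section{Drinfeld quasi-modular forms}

Let $q$ be a power of a prime $p$. Put $A=\Fq[\theta]$, $K=\Fq(\theta)$ and
$K_\infty=\Fq((1/\theta))$, with $|\theta|=q$. Let $C$ be the completion of an
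algebraic closure of $K_\infty$, and let $\Omega=C\setminus K_\infty$. The
parameter at infinity is $u(z)=1/e(\tpi z)$, where $e$ is the Carlitz exponential
and $\tpi$ is its period. For $a$ in the set $A_+$ of monic polynomials,
$u_a=u(az)$ is a power series in $u$ of order $q^{\deg a}$. We denote by $\cO$ the
ring of $A$-periodic holomorphic functions on $\Omega$ which are given near infinity
by power series in $u$.

We use the normalizations of \cite{G}:
$$E=\sum_{a\in A_+}a\,u_a=u+\cdots,\qquad g=1+\cdots,\qquad h=-u+\cdots,\qquad
\Delta=-h^{q-1}.$$
These functions lie in $\cO$, and $h$ has no zeros on $\Omega$. The functions $g$
and $h$ are modular of weights $q-1$ and $q+1$ for $SL_2(A)$, and
\begin{equation}\label{Etrans}
E(\gamma z)=(cz+d)^2\left(E(z)-\frac{c}{\tpi(cz+d)}\right),\qquad
\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL_2(A).
\end{equation}
For $\zeta\in\Fq^\times$ we have $g(\zeta z)=g(z)$ and $h(\zeta z)=\zeta^{-1}h(z)$.

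The functions $E,g,h$ are algebraically independent over $C$ \cite{BP1}. By a
{\em form} of weight $w$ we mean a nonzero element of $C[E,g,h]$ which is
homogeneous of weight $w$, where $E,g,h$ have weights $2,q-1,q+1$. Its {\em depth}
$l$ is its degree in $E$, and it is {\em modular} if $l=0$. By \cite{BP1}, every
nonzero Drinfeld quasi-modular form for $GL_2(A)$, of any type, is a form in this
sense. Factors of forms are forms. We put
$$v=v(f)=w-l.$$
Then $v\geq l$, and each of $\nu$, $l$ and $v$ is additive on products.

Monomials in $g$ and $h$ of a given weight have distinct orders. So the order of a
modular form $f$ is the exponent of the largest power of $h$ dividing it, and
\begin{equation}\label{sturm}
\nu(f)\leq \frac{w}{q+1}.
\end{equation}
The following use of resultants comes from \cite{BP2} and \cite{P1}.

\begin{lemma}\label{res}
Let $f$ and $f'$ be coprime forms of depths $l,l'\geq 1$, and put $v=v(f)$,
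$v'=v(f')$. Then
$$\min\{\nu(f),\nu(f')\}\leq\frac{lv'+l'v}{q+1}.$$
\end{lemma}
\pf If the weights are $w$ and $w'$, the resultant with respect to $E$ is a nonzero
modular form of weight $lw'+l'w-2ll'=lv'+l'v$. It belongs to the ideal $(f,f')$ of
$C[E,g,h]$, so its order is at least $\min\{\nu(f),\nu(f')\}$. Now use
(\ref{sturm}). \epf

\section{Difference equation}\label{sdiff}

Let $t$ be a variable, and put $t_j=\theta^{q^j}$. Let $\tau$ be the continuous
endomorphism of $C[t][[u]]$ which fixes $t$ and raises elements of $C[[u]]$ to the
$q$-th power. Consider
$$\mathbf{E}(t)=\sum_{a\in A_+}a(t)\,u_a=\sum_{r\geq 0}c_r\,t^r,\qquad
c_r\in A[[u]].$$
Thus $E_{i,j}=(\tau^i\mathbf{E})(t_j)$. We quote two known identities. The first is
due to Pellarin (see \cite{P1} for the equation and \cite{P2} for the Lambert
expansion of its solution), and the second to L\'opez \cite{L}.

\begin{theorem}\label{known}
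We have
\begin{equation}\label{de}
(t-\theta^{q^2})\,\tau^2\mathbf{E}=g^q\,\tau\mathbf{E}+\Delta\,\mathbf{E}
\end{equation}
and $E_{0,1}=-h$.
\end{theorem}

Applying $\tau^i$ to (\ref{de}) and putting $t=t_j$ gives
\begin{equation}\label{rec}
(t_j-t_{i+2})E_{i+2,j}=g^{q^{i+1}}E_{i+1,j}+\Delta^{q^i}E_{i,j}.
\end{equation}
From the definition, $E_{0,0}=E$ and $E_{i+1,j+1}=E_{i,j}^q$. Also, $E_{i,j}$ is
the $q^i$-th power of $\sum_a a^{q^{j-i}}u_a$, which is an element of $\cO$ (the
field $C$ is perfect).

\begin{lemma}\label{cr}
For every $r\geq 0$ we have $\nu(c_r)=(q^{2r+1}+1)/(q+1)$.
\end{lemma}
\pf Clearly $\nu(c_0)=1$. Let $r\geq1$. Only polynomials $a$ of degree at least $r$
contribute to $c_r$, so $\nu(c_r)>1$. The coefficient of $t^r$ in (\ref{de}) gives
$$c_{r-1}^{q^2}=\Delta c_r+g^qc_r^q+\theta^{q^2}c_r^{q^2}.$$
By induction $c_r\neq0$, and the first term on the right has smaller order than the
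other two. Hence $\nu(c_r)=q^2\nu(c_{r-1})-(q-1)$, and the formula follows. \epf

Throughout the paper we write $l_n=(q^n-1)/(q-1)$.

\begin{lemma}\label{entries}
The series $E_{i,j}$ is a form of weight $q^i+q^j$ and of depth at most $q^j$. If
$i<j$, it is divisible by $h$ in $C[E,g,h]$. If $i\geq j$, then
\begin{equation}\label{modh}
E_{i,j}\equiv\frac{E^{q^j}g^{\,l_i-l_j}}{\prod_{r=j+1}^{i}(t_j-t_r)}\pmod h .
\end{equation}
\end{lemma}
\pf Since $E_{i+1,j+1}=E_{i,j}^q$, it suffices to treat $j=0$ and $i=0$. Note that
$E_{i,j}=u^{q^i}+\cdots$ is nonzero.

The case $(i,j)=(0,1)$ of (\ref{rec}) reads
$(t_0-t_1)^qE_{1,0}^q=g^qE^q+h^q$. Therefore
\begin{equation}\label{E10}
E_{1,0}=\frac{gE+h}{t_0-t_1}.
\end{equation}
All the assertions about $E_{i,0}$ now follow from (\ref{rec}) by induction on $i$.

Next, $E_{0,1}=-h$, and for $j\geq 2$ formula (\ref{rec}) gives
$$\Delta E_{0,j}=(t_j-t_2)E_{0,j-2}^{q^2}-g^qE_{0,j-1}^q .$$
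The first term on the right vanishes for $j=2$. By induction, $\Delta E_{0,j}$ is a
modular form of weight $q^j+q^2$. Its order is $q$, so it is divisible by $h^q$.
Hence $E_{0,j}$ is a modular form of weight $q^j+1$ divisible by $h$. \epf

Up to scalars, the $E_{k,0}$ are the depth one forms $x_k$ of \cite{BP2}. The
$E_{0,j}$ with $j\geq1$ belong to a family of modular forms found by Petrov
\cite{Pe}.

\section{Wronskians and Abel's formula}\label{swr}

The determinant (\ref{wr}) is the Wronskian, with respect to $\tau$, of $n$ copies
of $\mathbf{E}$ in independent variables, evaluated at $t_0,\ldots,t_{n-1}$.

\begin{theorem}\label{order}
The determinant $W_{k,n}$ is a form which is not divisible by $h$. Its depth is
$l_n$, and
$$v(W_{k,n})=q^kl_n,\qquad \nu(W_{k,n})=\frac{q^n+1}{q+1}\,q^kl_n .$$
\end{theorem}
\pf By Lemma \ref{entries}, $W_{k,n}$ is homogeneous of weight $(q^k+1)l_n$ and has
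degree at most $l_n$ in $E$. Put $m=k+n-1$. For $i,j\leq m$, the same lemma shows
that the image of $E_{i,j}$ under $h\mapsto 0$ is
$$g^{l_i}\cdot\frac{E^{q^j}g^{-l_j}}{\prod_{r=j+1}^m(t_j-t_r)}\cdot
\prod_{r=i+1}^m(t_j-t_r);$$
for $i<j$ the last product is zero, as it should be. The first factor depends only
on the row and the second only on the column. The third is the value at $t_j$ of a
monic polynomial of degree $m-i$, and $m-i$ runs from $n-1$ down to $0$. By
Vandermonde's formula, $W_{k,n}$ is congruent modulo $h$ to a nonzero constant times
$E^{l_n}$ times a power of $g$. This proves everything except the formula for $\nu$.

We have $E_{k+i,j}=\sum_r c_r^{q^{k+i}}t_j^r$. The Cauchy--Binet formula gives the
$u$-adically convergent expansion
$$W_{k,n}=\sum_{r_0<\cdots<r_{n-1}}
\det\bigl(c_{r_s}^{q^{k+i}}\bigr)_{0\leq i,s<n}\,
\det\bigl(t_j^{r_s}\bigr)_{0\leq s,j<n}.$$
The orders $\nu(c_r)$ increase strictly. By the rearrangement inequality, the first
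determinant has a single term of least order, and this order is
$q^k\sum_s q^{n-1-s}\nu(c_{r_s})$. It takes its minimum only when $r_s=s$ for all
$s$. In that case the second determinant is a nonzero Vandermonde determinant. By
Lemma \ref{cr},
$$\nu(W_{k,n})=q^k\sum_{s=0}^{n-1}\frac{q^{n+s}+q^{n-1-s}}{q+1}
=\frac{q^n+1}{q+1}\,q^kl_n.$$
\epf

The next statement is our version of Abel's formula. The $Q$-th powers take the
place of the constants, and only the extreme coefficient $\Delta$ of (\ref{de})
appears in the answer.

\begin{theorem}\label{abel}
Let $Q=q^{k+n}$. There are an integer $N\geq0$ and a function $\Phi\in\cO$ such that
$$\Delta^N\,W_{k,n}=\Phi^Q .$$
Moreover, $Q$ divides $v(\Delta^NW_{k,n})$.
\end{theorem}
\pf Again let $m=k+n-1$, so that $Q=q^{m+1}$. Let $R_i$ be the column vector with
entries $E_{i,0},\ldots,E_{i,n-1}$, and let $T={\rm diag}(t_0,\ldots,t_{n-1})$. Then
(\ref{rec}) becomes
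\begin{equation}\label{vec}
\Delta^{q^i}R_i=(T-t_{i+2})R_{i+2}-g^{q^{i+1}}R_{i+1}.
\end{equation}
Define
$$B_0=\Delta^{q^m}R_m,\qquad B_1=(T-t_{m+1})R_{m+1},\qquad B_{r+2}=TB_r.$$
The $Q$-th powers in $\cO$ form a $C$-algebra, which contains $g^Q$ and the entries
of $R_{m+1}$ and $R_{m+2}$. By (\ref{vec}) with $i=m$ it contains the entries of
$B_0$, and therefore those of every $B_r$.

For $0\leq r<n$ there is an integer $N_r\geq0$ such that
$$R_{m-r}-\Delta^{-N_r}B_r\ \in\ \sum_{s<r}C[g,\Delta^{-1}]\,B_s .$$
For $r=0$ this is the definition, and for $r=1$ it is (\ref{vec}) with $i=m-1$. For
$r\geq2$ it follows by induction from (\ref{vec}) with $i=m-r$. Hence
$W_{k,n}=\pm\Delta^{-N}\det(B_0,\ldots,B_{n-1})$ with $N=\sum N_r$, which proves the
first assertion.

Taking orders, we get $(q-1)N\equiv-\nu(W_{k,n}) \pmod Q$. By Theorem \ref{order},
$$v(\Delta^NW_{k,n})=q^kl_n+(q^2-1)N\equiv q^kl_n-(q^n+1)q^kl_n\equiv0\pmod Q .$$
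\epf

\section{Zeros of modular forms}\label{szero}

We recall some standard facts about $\Omega$ (see \cite{FvP}, \cite{GR}). Let
$|z|_i$ be the distance from $z$ to $K_\infty$. For rational $s\in[0,1]$ put
$$\cF_s=\{z\in\Omega:\ |z|=|z|_i=q^s\}.$$
These affinoids lie over the points of one edge of the Bruhat--Tits tree. Choose
$\rho_s\in C$ with $|\rho_s|=q^s$, taking $\rho_0=1$ and $\rho_1=\theta$. In the
coordinate $y=z/\rho_s$, the reduction of $\cF_s$ is the curve $U_s$ over
$\overline{\mathbb{F}}_q$ given by
$$U_0=U_1=\mathbb{A}^1\setminus\Fq,\qquad U_s=\mathbb{A}^1\setminus\{0\}\quad(0<s<1).$$

Let $\cM$ be the fraction field of the ring of holomorphic functions on $\Omega$.
The supremum norm $\|\cdot\|_s$ on $\cF_s$ is multiplicative and extends to $\cM$.
After scaling to norm $1$, a nonzero $G\in\cM$ has a nonzero reduction
$\bar G\in\overline{\mathbb{F}}_q(y)$. We need the following.

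\begin{itemize}
\item[(i)] If $G$ is holomorphic, then $\bar G$ is regular on $U_s$. Counted with
multiplicity, $G$ has as many zeros in $\cF_s$ as $\bar G$ has in $U_s$.
\item[(ii)] The function $s\mapsto\log_q\|G\|_s$ is continuous and piecewise linear,
with finitely many rational breakpoints. Its right slope at $s<1$ is
$-\ord_{y=\infty}\bar G$, and its left slope at $s>0$ is $\ord_{y=0}\bar G$.
\item[(iii)] An element of $GL_2(A)$ which maps some point of $\cF_s$ into $\cF_s$
stabilizes $\cF_s$. Modulo scalars, this stabilizer has order $q^3-q$ for $s=0$,
order $q(q-1)$ for $0<s<1$, and order $q^2(q-1)$ for $s=1$.
\item[(iv)] (Valence formula \cite{G}.) A form $\varphi\in C[g,\Delta]$ of weight
$\kappa$ satisfies
$$\sum_{z\in GL_2(A)\backslash\Omega}\frac{\ord_z\varphi}{e_z}
+\frac{\nu(\varphi)}{q-1}=\frac{\kappa}{q^2-1},$$
where $e_z\in\{1,q+1\}$ is the order of the stabilizer of $z$ modulo scalars.
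\end{itemize}

\begin{lemma}\label{zeros}
Let $f$ be a modular form of weight $\kappa$. Then $f$ has at most $q\kappa$ zeros
in each $\cF_s$, and every zero of $f$ in $\Omega$ has multiplicity at most
$\kappa$. If $f$ has no zeros in $\Omega$, it is a constant times a power of $h$.
\end{lemma}
\pf The product $\varphi(z)=\prod_{\zeta\in\Fq^\times}f(\zeta z)$ lies in
$C[g,\Delta]$ and has weight $(q-1)\kappa$. By (iv),
$$\sum_z\frac{\ord_z\varphi}{e_z}+\nu(f)=\frac{\kappa}{q+1}.$$
This gives the last two assertions. By (iii), the orbit of $z$ meets $\cF_s$ in at
most $(q^3-q)/e_z$ points, so $\varphi$ has at most $q(q-1)\kappa$ zeros in $\cF_s$.
Its $q-1$ factors all have the same number of zeros there. \epf

\section{Irreducibility of the Wronskians}\label{sirr}

To a form $f=P(E,g,h)$ of depth $l$ we attach the polynomial
$$F_f(z,X)=(z-X)^l\,P\Bigl(E(z)-\frac{1}{\tpi(z-X)},\,g(z),\,h(z)\Bigr).$$
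It has degree $l$ in $X$, its coefficients are holomorphic on $\Omega$, and its
leading coefficient is $(-1)^lf$. Clearly $F_{ff'}=F_fF_{f'}$. Up to a nonzero
constant, $F_f(z,z)$ is the coefficient of $E^l$ in $P$, so it is a nonzero modular
form of weight $v-l$. From (\ref{Etrans}) and the identity
$\gamma z-\gamma X=(z-X)/((cz+d)(cX+d))$ we obtain
\begin{equation}\label{Ftrans}
(cX+d)^l\,F_f(\gamma z,\gamma X)=(cz+d)^{v}\,F_f(z,X),\qquad\gamma\in SL_2(A).
\end{equation}

For a power $Q$ of $p$, let $\cM^Q$ be the subfield of $Q$-th powers in $\cM$. It
contains $C$. The following lemma is the main point of this section.

\begin{lemma}\label{gap}
Let $f$ be a form of depth $l\geq1$, and let $Q$ be a power of $p$. If
$F_f/f\in\cM^Q[X]$, then $v(f)\geq Q/q$.
\end{lemma}
\pf Put $v=v(f)$ and $F_f=\sum_iG_i(z)X^i$. Suppose that $Q>qv$; in particular
$Q>l$. For rational $s\in[0,1]$, scale $F_f(\rho_sy,\rho_sx)$ so that the largest
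norm of its coefficients is $1$, and let $\bar F_s(y,x)$ be its reduction. The
ratios of the nonzero coefficients of $\bar F_s$ are $Q$-th powers in
$\overline{\mathbb{F}}_q(y)$. So we can write
$$\bar F_s(y,x)=\phi_s(y)\,H_s(y^Q,x),$$
where $H_s(Y,x)$ is a polynomial of degree at most $l$ in $x$, whose coefficients in
$\overline{\mathbb{F}}_q[Y]$ have no common zero. By (i), $\phi_s$ is regular on
$U_s$.

{\em Step 1: $H_s$ does not depend on $Y$.} Assume that it does. Since $l<Q$,
distinct monomials of $H_s$ remain distinct in $H_s(y^Q,y)$, so this polynomial has
degree at least $Q$. For any $y_0\in\overline{\mathbb{F}}_q$ it is congruent modulo
$(y-y_0)^Q$ to $H_s(y_0^Q,y)$, which is nonzero of degree at most $l$. So all its
zeros have multiplicity at most $l$. As $U_s$ omits at most $q$ points of
$\mathbb{A}^1$, the function $\bar F_s(y,y)$ is nonzero and has at least $Q-ql$
zeros in $U_s$. By (i), the modular form $F_f(z,z)$ of weight $v-l$ has at least
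$Q-ql>q(v-l)$ zeros in $\cF_s$. This contradicts Lemma \ref{zeros}. From now on we
write $H_s=H_s(x)$.

{\em Step 2: $\deg H_0\leq\ord_{x=0}H_1$.} Let $I(s)$ be the set of indices $i$ for
which $\log_q\|G_i\|_s+is$ is maximal. These are the exponents which occur in $H_s$.
If $i,j\in I(s)$, the reduction of $G_i/G_j$ is constant by Step 1. By (ii), the
functions $\log_q\|G_i\|_s$ and $\log_q\|G_j\|_s$ then have the same one-sided
slopes at $s$. Consequently $I(s')=\{\max I(s)\}$ for $s'$ slightly larger than $s$,
and $I(s')=\{\min I(s)\}$ for $s'$ slightly smaller than $s$. By (ii) we can choose
rational numbers $0=s_0<\cdots<s_r=1$ such that $I$ is constant between consecutive
ones. Then $\max I(s_j)=\min I(s_{j+1})$ for each $j$, and so
$\max I(0)\leq\min I(1)$.

{\em Step 3.} Reduce (\ref{Ftrans}) on $\cF_0$ for $\gamma\in SL_2(\Fq)$. We find
that $H_0$, regarded as a binary form of degree $l$, is invariant up to scalars
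under $SL_2(\Fq)$. So it vanishes at each of the $q+1$ points of
$\mathbb{P}^1(\Fq)$ to the same order as at infinity, namely $l-\deg H_0$. Thus
$\deg H_0\geq ql/(q+1)$.

Next reduce (\ref{Ftrans}) on $\cF_1$ for the translations by $b\theta$, $b\in\Fq$.
We find that $H_1(x+b)$ is proportional to $H_1(x)$, whence
$\ord_{x=0}H_1\leq l/q$. Step 2 now gives $q/(q+1)\leq1/q$, which is false for every
$q\geq2$. \epf

\begin{theorem}\label{irr}
The form $W_{k,n}$ is irreducible in $C[E,g,h]$.
\end{theorem}
\pf Let $Q=q^{k+n}$, and let $f=\Delta^NW_{k,n}$ be as in Theorem \ref{abel}. For
$c\neq0$, putting $X=-d/c$ in the polynomial identity (\ref{Ftrans}) gives
$$F_f(z,-d/c)=c^{-l_n}(cz+d)^{-v(f)}f(\gamma z).$$
The right side lies in $\cM^Q$ by Theorem \ref{abel}. Every element of $K$ has the
form $-d/c$ for some $\gamma\in SL_2(A)$. By interpolation, $F_f\in\cM^Q[X]$.

Write $W_{k,n}=f_0f_1^{e_1}\cdots f_r^{e_r}$, where $f_0$ is modular and
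$f_1,\ldots,f_r$ are nonproportional irreducible forms of positive depth. Let $P$
and $P_i$ ($i\geq1$) be the monic multiples of $F_f$ and $F_{f_i}$ in $\cM[X]$. Then
$P=\prod P_i^{e_i}$ belongs to $\cM^Q[X]$. The $P_i$ are pairwise coprime: $X=z$ is
not a root of any of them, and the substitution $X\mapsto E-1/(\tpi(z-X))$ would
turn any other common root into a common root of two of the $f_i$, viewed as
polynomials over $C(g,h)$. Hence
$$P_i^{e_i}=\gcd\bigl(P,\,P_i^{e_iQ}\bigr)\in\cM^Q[X].$$
Lemma \ref{gap} gives $v(f_i^{e_i})\geq Q/q$. On the other hand,
\begin{equation}\label{small}
v(W_{k,n})=q^kl_n<\frac{Q}{q-1}\leq\frac{2Q}{q}.
\end{equation}
Therefore $r=1$. The exponent $e_1$ divides $l_n$, so it is prime to $Q$. Since
$P_1^{e_1}$ and $P_1^Q$ both lie in $\cM^Q[X]$, so does $P_1$. Lemma \ref{gap} now
gives $v(f_1)\geq Q/q$, and (\ref{small}) forces $e_1=1$.

It remains to show that $f_0$ is constant. The coefficients of $f_1$, as a polynomial
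in $E$, are weighted homogeneous polynomials in $g,h$ without a common factor. So
they have no common zero other than $(0,0)$, and $F_{f_1}(z_0,X)\neq0$ for every
$z_0\in\Omega$. The coefficients of $F_f=\Delta^Nf_0F_{f_1}$ are $Q$-th powers, and
therefore $Q$ divides $\ord_{z_0}f_0$. But the weight of $f_0$ is less than $Q$ by
(\ref{small}). By Lemma \ref{zeros}, $f_0$ has no zeros and is a constant times a
power of $h$. By Theorem \ref{order} it is constant. \epf

\section{The general case}\label{sgen}

We compare an arbitrary form with a Wronskian of about the same size. The choice is
made by the next lemma.

\begin{lemma}\label{choice}
Let $v\geq l\geq1$. There are integers $k\geq0$ and $n\geq1$ such that
$\alpha=l/q^n$ and $\beta=v/q^{k+n}$ satisfy
$$\alpha+\beta\leq1,\qquad\frac1\alpha+\frac1\beta<2(q+1).$$
\end{lemma}
\pf Choose integers $n$ and $m$ such that $l/q^n$ and $v/q^m$ lie in the interval
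$(\frac1{q+1},\frac q{q+1}]$. Then $m\geq n\geq1$. If the sum of these two numbers is
at most $1$, take $k=m-n$.

Otherwise let $x$ be the larger number and $y$ the smaller, with $x=v/q^m$ in case of
equality. Replace $x$ by $x/q$, raising the corresponding exponent by one. We still
have $m\geq n$, because $l/q^n>v/q^m$ implies $m>n$. Again take $k=m-n$. Clearly
$x/q+y\leq1$. Also $y>1-x$ and $\frac12<x\leq\frac q{q+1}$, so
$$\frac qx+\frac1y<\frac qx+\frac1{1-x}\leq2(q+1).$$
The last inequality holds because the middle expression is convex in $x$ and equals
$2(q+1)$ at both $x=\frac12$ and $x=\frac q{q+1}$. \epf

We can now prove the conjecture.

\begin{theorem}\label{main}
Let $f$ be a form of weight $w$ and depth $l\geq1$.
\begin{itemize}
\item[(a)] If $f$ is irreducible and is not a scalar multiple of any $W_{k,n}$, then
$$\nu(f)<\frac{2}{q-1}\,l\,(w-l).$$
\item[(b)] If $q\geq3$, then $\nu(f)\leq l(w-l)$. Equality holds if and only if $f$
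is a scalar multiple of $E_{k,0}$ for some $k\geq0$.
\item[(c)] If $q=2$, then $\nu(f)<2\,l(w-l)$.
\end{itemize}
\end{theorem}
\pf (a) Put $v=w-l$ and choose $k,n,\alpha,\beta$ by Lemma \ref{choice}. By Theorem
\ref{irr}, $f$ and $W_{k,n}$ are coprime. Lemma \ref{res} and Theorem \ref{order}
give
$$\min\{\nu(f),\nu(W_{k,n})\}\leq\frac{l\,q^kl_n+l_nv}{q+1}
=\frac{q^n(\alpha+\beta)}{q+1}\,q^kl_n .$$
Since $\alpha+\beta\leq1$, the right side is smaller than $\nu(W_{k,n})$. So it is an
upper bound for $\nu(f)$. Using $l_n<q^n/(q-1)$ and $lv=\alpha\beta q^{k+2n}$, we get
$$\nu(f)<\frac{q^{k+2n}(\alpha+\beta)}{q^2-1}
=\frac{lv}{q^2-1}\Bigl(\frac1\alpha+\frac1\beta\Bigr)<\frac{2lv}{q-1}.$$

(b) We have $(q^n+1)/(q+1)\leq l_n$, with equality only for $n=1$. Together with (a)
and Theorem \ref{order}, this proves (b) for irreducible forms, since
$W_{k,1}=E_{k,0}$. In general write $f=f_0f_1\cdots f_r$, with $f_0$ modular and
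$f_i$ irreducible of depth $d_i\geq1$ for $i\geq 1$. By (\ref{sturm}),
$$\nu(f)\leq\frac{v(f_0)}{q+1}+\sum_{i=1}^rd_i\,v(f_i)\leq l\sum_{i=0}^rv(f_i)=lv.$$
The second inequality is strict unless $r=1$ and $f_0$ is constant.

(c) By (a) and Theorem \ref{order} we have $\nu(f_i)<2d_i\,v(f_i)$ for $i\geq1$. Sum
as in (b). \epf

Following \cite{KK} and \cite{BP2}, call a form {\em extremal} if it has the largest
order among the forms of the same weight and of no greater depth.

\begin{corollary}\label{ext}
Let $q\geq3$. Every form $f$ of weight $(q^k+1)l_n$ and depth at most $l_n$ which is
not proportional to $W_{k,n}$ satisfies
$$\nu(f)\leq\frac{2q^kl_n^2}{q+1}<\nu(W_{k,n}).$$
In particular, every $W_{k,n}$ is extremal.
\end{corollary}
\pf The second inequality holds because $2l_n<q^n+1$. If $f$ is modular, the first
follows from (\ref{sturm}). Suppose that $f$ has weight $w$ and depth $l\geq1$. It is
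coprime to $W_{k,n}$ by Theorem \ref{irr}, and the numerator in Lemma \ref{res} is
$$l_nw+l(w-2l_n)\leq2l_n(w-l_n)=2q^kl_n^2.$$
\epf

\section{Mixed weights}\label{smix}

We now drop the assumption of homogeneity. The products indexed by $q$-adic digits
in the proof below are a device going back to Carlitz (cf. \cite{Co}).

\begin{theorem}\label{mixed}
There is a constant $c'(q)$ such that every nonzero $P\in C[E,g,h]$ of total degree
at most $L$, where $L\geq1$, satisfies $\nu(P)\leq c'(q)L^3$.
\end{theorem}
\pf For $m\geq0$ put $s=\lfloor m/3\rfloor$ and $k=k(m)=m-2s$, so that
$s\leq k\leq(m+4)/3$. Let
$$\Lambda_m=\sum_{j=0}^s\frac{E_{k,j}}{\prod_{0\leq r\leq s,\ r\neq j}(t_j-t_r)}$$
be the divided difference of $\tau^k\mathbf{E}$ at $t_0,\ldots,t_s$. The divided
difference sends $1,t,\ldots,t^{s-1}$ to $0$ and $t^s$ to $1$. By Lemmas \ref{cr}
and \ref{entries},
$$\nu(\Lambda_m)=q^k\nu(c_s)=\frac{q^{m+1}+q^{k(m)}}{q+1},\qquad
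\deg\Lambda_m\leq2q^{k(m)}.$$
For an integer $N=\sum n_mq^m$ with digits $0\leq n_m<q$, put
$P_N=\prod\Lambda_m^{n_m}$ and $\sigma(N)=\sum n_mq^{k(m)}$. Then
$$(q+1)\,\nu(P_N)=qN+\sigma(N),\qquad\deg P_N\leq2\sigma(N).$$
There is a constant $B\geq1$, depending only on $q$, such that
$\sigma(N)\leq Bq^{M/3}$ whenever $N<q^M$.

Suppose that $N<N'$ and $\nu(P_N)=\nu(P_{N'})$. Let $m$ be the highest position in
which their digits differ, and let $N'\bmod q^m$ denote the least nonnegative
residue. Then
\begin{equation}\label{bad}
1+(N'\bmod q^m)\leq Bq^{(m+1)/3},
\end{equation}
because the left side is at most $N'-N$, while
$q(N'-N)=\sigma(N)-\sigma(N')$ is at most the right side. Fix $m_0$ such that
$\sum_{m\geq m_0}Bq^{(m+1)/3-m}\leq\frac12$. For any $M\geq m_0$, at least half of
the integers $0\leq N'<q^M$ violate (\ref{bad}) for all $m$ with $m_0\leq m<M$. If
two such integers give the same order, their digits agree from position $m_0$ on. So
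the $P_N$ with $N<q^M$ have at least $\frac12q^{M-m_0}$ distinct orders. These orders
are at most $(B+1)q^M$, and the degrees are at most $D=2Bq^{M/3}$.

If $\nu(P)>(B+1)q^M$, then those $P_N$ with distinct orders are linearly independent
modulo $P$. Now fix a monomial order refining the degree. Modulo $P$, the polynomials
of degree at most $D$ are spanned by the monomials of degree at most $D$ which are not
divisible by the leading monomial of $P$. There are at most $L(D+1)^2$ of these. Hence
$$\tfrac12q^{M-m_0}\leq L(D+1)^2\leq9B^2Lq^{2M/3}.$$
This fails for the least $M$ with $q^{M/3}>18B^2q^{m_0}L$. For that $M$ we conclude
that $\nu(P)\leq(B+1)q^M\leq c'(q)L^3$. \epf

The exponent $3$ is optimal. By linear algebra, some nonzero polynomial of degree at
most $L$ has order at least $\binom{L+3}{3}-1$.

\section{Example: a form of depth $q^2+q+1$}

Put $[i]=\theta^{q^i}-\theta$. Formulas (\ref{rec}) and (\ref{E10}) give
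$$E_{1,0}=-\frac{gE+h}{[1]},\qquad E_{2,0}=-\frac{g^qE_{1,0}+\Delta E}{[2]},\qquad
E_{0,2}=-g^qh.$$
For $n=2$ we get
$$W_{0,2}=E^{q+1}-\frac{ghE+h^2}{[1]},$$
of order $q^2+1$. Up to a scalar this is the first member of the family of depth
$q+1$ in \cite{BP2}. For $n=3$, Theorems \ref{order} and \ref{irr} yield the
following.

\begin{corollary}
The form
$$W_{0,3}=\begin{vmatrix}
E&-h&-g^qh\\ E_{1,0}&E^q&-h^q\\ E_{2,0}&E_{1,0}^q&E^{q^2}
\end{vmatrix}$$
is irreducible. It has weight $2(q^2+q+1)$, depth $q^2+q+1$ and order $q^4+q^2+1$.
\end{corollary}

For $q=3$ this is a form of weight $26$ and order $91$. By Corollary \ref{ext}, every
form of weight $26$ not proportional to it has order at most $84$.

\section{Future work}

\noindent (a) For $q=2$ the best constant in (\ref{conj}) lies between $1$ and $2$.
Our argument does not decide whether it equals $1$.

\noindent (b) Nesterenko's estimate \cite{N} also allows the parameter at infinity as
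a variable. Its analogue would be a bound $O(L_1L^3)$ for polynomials of degree $L_1$
in $u$ and degree $L$ in $E,g,h$. Theorem \ref{mixed} covers only polynomials which
do not involve $u$.

\end{document}
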